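\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\Bbbk}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}^\vee}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Iu}{I^+_{\mathrm{u}}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\fW}{{}^{\mathrm{f}}W}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\sH}{\mathsf{H}}
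\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\oD}{\overline{D}}
\newcommand{\roots}{{\boldsymbol{\mu}}}
\newcommand{\pn}{{}^{\ell}n}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\oHom}{\overline{\Hom}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Euler classes and the linkage principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Riche and Williamson that matches tilting Iwahori--Whittaker sheaves on the affine Grassmannian with parity complexes on the fixed points of the $\ell$-th roots of unity. Smith theory is replaced by the computation of one Euler class in a vector space. We recover (a) the linkage principle and (b) the tilting character formula, for every block and every prime $\ell$.
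\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reductive groups and the affine Weyl group}

Let $\bG$ be a split connected reductive group over a field of characteristic $\ell>0$. Two basic facts tie its representations to the affine Weyl group $W$. The \emph{linkage principle}, proved in general by Andersen~\cite{An}, splits the category $\Rep(\bG)$ of finite-dimensional representations according to the orbits of $W$ on weights. The \emph{tilting character formula} expresses the characters of indecomposable tilting modules through the $\ell$-Kazhdan--Lusztig polynomials of $W$.

The formula was conjectured in~\cite{RW1}. For $\ell$ larger than the Coxeter number it was proved in~\cite{AMRW}, and it also follows from~\cite{BR} or~\cite{Ci}. The only proof we know for all $\ell$ is that of Riche and Williamson~\cite{RW}. They deduce both facts from a single geometric theorem, proved with Treumann's Smith theory for sheaves~\cite{Tr}. The later works~\cite{Ri,AS} use their formalism.

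\subsection{Overview}

This paper gives a simpler proof of that theorem and of its two consequences. Riche and Williamson restrict tilting sheaves to a fixed locus, and need Smith theory to control what restriction does to costalks. We go in the opposite direction and push parity complexes forward from the fixed locus. This is a closed embedding, so stalks and costalks are both given by base change. What remains is to compare a vector space with a linear subspace, and an Euler class does that.

\subsection{Main theorem}

Let $\Gr$ be the affine Grassmannian of a connected reductive group $G$, and consider sheaves with coefficients in a field $\bk$ of characteristic $\ell$. The Iwahori orbits $X_\lambda\subset\Gr$ are indexed by coweights. The Iwahori--Whittaker perverse sheaves form a highest weight category, with an indecomposable tilting object $\scT_\lambda$ for each strictly dominant $\lambda$. When $G$ is adjoint and dual to $\bG$, this category is equivalent to $\Rep(\bG)$ by~\cite{MV,BGMRR}.

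The group $\Gm$ acts on $\Gr$ by loop rotation. Let $\varpi=\roots_\ell\subset\Gm$, and let $i:Y=\Gr^\varpi\to\Gr$ be the inclusion of the fixed points. Each component of $Y$ is a partial affine flag variety. For strictly dominant $\lambda$, the stratum $Y_\lambda=X_\lambda^\varpi$ determines an indecomposable Iwahori--Whittaker parity complex $\scE_{\lambda/\ell}$ on $Y$.

The \emph{Smith category} $\Sm(Y)$ is the quotient of the $\Gm$-equivariant Iwahori--Whittaker derived category of $Y$ by the complexes whose stalks are perfect over $\bk[\varpi]$. \emph{Smith restriction} is $i^*$ followed by the quotient functor. Let $\Sm^\natural(Y)$ be the subcategory of parity objects whose parity along each $Y_\lambda$ is that of $\dim X_\lambda$; see~\S\ref{ss:smith}.

\begin{thm}[Riche--Williamson]\label{thm:main}
Smith restriction induces an equivalence
\[
\Tilt_\IW(\Gr)\simto\Sm^\natural(Y),
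\]
which sends $\scT_\lambda$ to $\scE_{\lambda/\ell}[\dim X_\lambda]$. Moreover there are isomorphisms
\[
\Hom(\scT_\lambda,\scT_\nu)\cong\bigoplus_{n\in\Z}\Hom(\scE_{\lambda/\ell},\scE_{\nu/\ell}[n])
\]
compatible with composition, where the right-hand side is computed in the ordinary derived category of $Y$.
\end{thm}

This is~\cite[Theorem~7.4]{RW} together with the comparison in~\cite[\S7.4]{RW}. It contains the full faithfulness theorem stated in the introduction there. No condition is imposed on $G$ or on $\ell$.

\subsection{Setting the equivariant parameter to $1$}

Write $\sH^\bullet_\Gm(\pt)=\bk[x]$. We work in the equivariant derived category of $\Gr$ and set $x=1$ in its morphism spaces. The proof has three steps.
\begin{enumerate}
\item The orbit $X_\lambda$ is a representation of $\Gm$, and the weights normal to $Y_\lambda$ are prime to $\ell$. Their product is invertible in $\bk$, so a local system on $X_\lambda$ becomes isomorphic to its restriction to $Y_\lambda$.
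\item Up to shift, $i_*\scE_{\lambda/\ell}$ therefore has stalks and costalks of the same form as a tilting sheaf. The usual splitting argument makes it a sum of objects $\scT_\nu$.
\item The action of $\Gm$ on $Y$ factors through $t\mapsto t^\ell$, which kills $x$. Hence $\scE_{\lambda/\ell}$ stays indecomposable, and the sum consists of $\scT_\lambda$ alone.
\end{enumerate}

\subsection{Linkage and tilting characters}

Taking stalks in the resulting isomorphism gives the multiplicities of induced modules in tilting modules. This yields the linkage principle (Theorem~\ref{thm:linkage}) and the formula
\[
[\sT(w\bullet\lambda)]=\sum_{y}\pn_{y,w}(1)\,[\sN(y\bullet\lambda)]
\]
(Theorem~\ref{thm:tilting}). The Smith category plays no part in these two proofs. It appears only in Section~\ref{sec:smith}, where we translate our result into the language of Theorem~\ref{thm:main}.

\subsection{Relation with earlier work}

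The idea of combining the Iwahori--Whittaker model with the fixed points of $\varpi$ belongs to Riche and Williamson. So does the observation in step~(3). They also compute morphisms between parity objects of $\Sm(Y)$ by setting $x=1$, and our Lemma~\ref{lem:perfect} is a variant of their calculation for a point~\cite[\S3.5]{RW}.

Inverting Euler classes goes back to Borel and Quillen~\cite{Qu}. Khan and Ravi~\cite{KR} give a categorical version, which includes a form of Smith restriction. The link between Smith theory, localization and the Hecke category is a theme of~\cite{Wi}, following~\cite{Ha,LL}. Our parity arguments are those of Juteau, Mautner and Williamson~\cite{JMW}.

What we add is the direct comparison of $\scT_\lambda$ with $i_*\scE_{\lambda/\ell}$. It makes the following parts of~\cite{RW} unnecessary:
\begin{itemize}
\item Smith theory for \'etale sheaves, with its tor-dimension estimates (\S\S2.1--3.3 there);
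\item the direct and inverse image functors between Smith categories, their compatibility with Smith restriction, and the idempotent completeness of Smith parity objects (\S\S6.1--7.2);
\item the recovery of characters from dimensions of morphism spaces (\S8.4).
\end{itemize}
We also avoid the scheme-theoretic study of the fixed points through big cells (\S\S4.5--4.6), since a universal homeomorphism is enough for \'etale sheaves. We use no result of~\cite{RW}. The standard facts that we need about parity complexes are reproved, so that the whole argument can be checked here.

\subsection{Notation}

Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, and $\bk$ is a finite field of characteristic $\ell\neq p$ containing a primitive $p$-th root of unity. For a variety $Z$ over $\F$, we write $D(Z)$ for the bounded constructible derived category of \'etale $\bk$-sheaves, and $D_\Gm(Z)$ for its equivariant version~\cite{BL}. All functors are derived, and we fix a trivialization of the Tate twist.

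Morphisms in $D_\Gm(Z)$ are denoted $\Hom_\Gm$. Morphisms between the underlying complexes in $D(Z)$ are denoted $\Hom$. A superscript $\bullet$ indicates the sum over all shifts of the second argument.

\section{Preliminaries on $\Gm$-equivariant sheaves}

\subsection{The category $\oD(Z)$}\label{ss:Dbar}

Let $x\in\sH^2_\Gm(\pt)$ be the Euler class of the character of weight $1$. The character of weight $m$ then has Euler class $mx$. Multiplication by $x$ is a natural morphism $\scF\to\scF[2]$ in $D_\Gm(Z)$, and it commutes with all direct and inverse image functors.

Let $\oD(Z)$ be the category with the same objects as $D_\Gm(Z)$ and with morphisms
\[
\oHom(\scF,\scG)=\varinjlim_m\Hom_\Gm(\scF,\scG[2m])=\Hom^{\mathrm{even}}_\Gm(\scF,\scG)/(x-1).
\]
It is obtained from $D_\Gm(Z)$ by inverting the morphisms $x$. We write $\scF\approx\scG$ if $\scF$ and $\scG$ are isomorphic in $\oD(Z)$; for instance $\scF\approx\scF[2]$. Direct and inverse images pass to these categories, along with their adjunctions.

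An object becomes zero in $\oD(Z)$ exactly when a power of $x$ kills its identity morphism. We then call it \emph{torsion}. Since filtered colimits are exact, $\oHom$ turns distinguished triangles into long exact sequences. By Yoneda's lemma, a morphism therefore becomes invertible exactly when its cone is torsion. So $\oD(Z)$ is the Verdier quotient of $D_\Gm(Z)$ by the torsion objects, and in particular is triangulated. The same reasoning applies to any full triangulated subcategory of $D_\Gm(Z)$. (This is an instance of central localization~\cite{Ba}.)

\subsection{An Euler class}

The next lemma takes the place of Smith theory.

\begin{lem}\label{lem:euler}
Let $V$ be a finite-dimensional representation of $\Gm$, let $i:V^\varpi\to V$ be the inclusion, and let $\scL$ be an equivariant local system on $V$. Then $\scL\approx i_*i^*\scL$.
\end{lem}

\begin{proof}
Tensoring with $\scL$ reduces us to the constant sheaf. The weights $m_1,\dots,m_c$ of $V/V^\varpi$ are prime to $\ell$. Consider the restriction and Gysin morphisms
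\[
\ubk_V\to i_*\ubk_{V^\varpi},\qquad i_*\ubk_{V^\varpi}\to\ubk_V[2c].
\]
Their two compositions are the class of $V^\varpi$ in $\sH^{2c}_\Gm(V)$ and the restriction of this class to $V^\varpi$. Both $V$ and $V^\varpi$ have equivariant cohomology $\bk[x]$. So both compositions equal the Euler class $m_1\cdots m_c\,x^c$ of the normal bundle, which is invertible in $\oD(V)$.
\end{proof}

\subsection{Even complexes}\label{ss:even}

Let $Z$ have a finite stratification by $\Gm$-stable subvarieties $j_a:Z_a\to Z$. The following lemma is the argument of~\cite[\S2.2]{JMW}.

\begin{lem}\label{lem:devissage}
Let $H$ be one of $\Hom$, $\Hom_\Gm$ and $\oHom$. Suppose that $H^\bullet(j_a^*\scF,j_a^!\scG)$ vanishes in odd degrees for every $a$. Then $H^\bullet(\scF,\scG)$ vanishes in odd degrees, and has a finite filtration with subquotients $H^\bullet(j_a^*\scF,j_a^!\scG)$. Restriction to any open union of strata is surjective on $H^\bullet(\scF,\scG)$.
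\end{lem}

\begin{proof}
Let $j$ be the inclusion of a nonempty proper open union of strata, and $h$ that of its complement. There is a long exact sequence
\[
\cdots\to H^n(h^*\scF,h^!\scG)\to H^n(\scF,\scG)\to H^n(j^*\scF,j^*\scG)\to\cdots.
\]
By induction on the number of strata, the outer terms vanish for odd $n$. So the sequence breaks into short exact sequences.
\end{proof}

Now assume that each $Z_a$ is isomorphic to a representation of $\Gm$, and carries a chosen equivariant local system $\scL_a$ of rank $1$ or $0$. In rank $1$ we have $\End^\bullet(\scL_a)=\bk$ and $\End^\bullet_\Gm(\scL_a)=\bk[x]$.

A complex $\scF$, equivariant or not, is \emph{even} if every $j_a^*\scF$ and $j_a^!\scF$ is a sum of even shifts of $\scL_a$. As $\scL_a$ has no self-extensions of odd degree, this can be checked on cohomology sheaves. A \emph{parity complex} is a sum of shifts of even complexes.

For $\scL_a\neq0$, there is up to isomorphism at most one indecomposable even object of $D(Z)$ that is supported on $\overline{Z_a}$ and restricts to $\scL_a$. Indeed, given two of them, Lemma~\ref{lem:devissage} extends the identity of $\scL_a$ to morphisms in both directions. The compositions are non-nilpotent elements of finite-dimensional local algebras, hence invertible.

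We write $Z^{(\ell)}$ for the variety $Z$ on which $t\in\Gm$ acts as $t^\ell$. An object $\scF$ of $D_\Gm(Z)$ defines an object $\scF^{(\ell)}$ of $D_\Gm(Z^{(\ell)})$ with the same underlying complex. The two parts of the next lemma follow~\cite[Lemma~2.2]{MR} and~\cite[\S7.4]{RW} respectively.

\begin{lem}\label{lem:group}
Let $\scF,\scG\in D_\Gm(Z)$ be even.
\begin{enumerate}
\item The $\bk[x]$-module $\Hom^\bullet_\Gm(\scF,\scG)$ is free, and its quotient by $x$ is $\Hom^\bullet(\scF,\scG)$.
\item There is an isomorphism $\oHom(\scF^{(\ell)},\scG^{(\ell)})\cong\Hom^\bullet(\scF,\scG)$, compatible with composition.
\end{enumerate}
\end{lem}

\begin{proof}
Freeness follows from Lemma~\ref{lem:devissage}. Let $K\to\Gm$ be either the inclusion of the trivial group or the $\ell$-th power map of $K=\Gm$. The natural map
\[
\sH^\bullet_K(\pt)\otimes_{\bk[x]}\Hom^\bullet_\Gm(\scF,\scG)\to\Hom^\bullet_K(\scF,\scG)
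\]
is bijective when $Z$ is a single stratum. It is then bijective in general, by the five lemma applied to the short exact sequences of free modules in Lemma~\ref{lem:devissage}.

The first choice of $K$ gives (1). For the second, $\bk[x]\to\sH^\bullet_K(\pt)$ sends $x$ to $\ell x=0$. Using (1), we get
\[
\Hom^\bullet_\Gm(\scF^{(\ell)},\scG^{(\ell)})\cong\bk[x]\otimes_\bk\Hom^\bullet(\scF,\scG),
\]
compatibly with composition. Both sides lie in even degrees, and setting $x=1$ gives (2).
\end{proof}

\section{Affine flag varieties and fixed points}

\subsection{Orbits}\label{ss:orbits}

We recall some standard geometry; see for instance~\cite{PR}. Let $G$ be a connected reductive group over $\F$, with maximal torus $T$, cocharacter lattice $\bX$, Weyl group $\Wf$ and roots $\fR\supset\fR^+$. Let $B$ be the negative Borel subgroup, $U^+$ the positive maximal unipotent subgroup, and $u_\alpha:\Ga\to G$ the root homomorphisms.

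The group $W=\Wf\ltimes\Z\fR^\vee$ acts on $\bX\otimes\R$ by affine transformations, with fundamental domain
\[
\ba=\{\xi : 0\le\langle\alpha,\xi\rangle\le1\text{ for all }\alpha\in\fR^+\}.
\]
It is a Coxeter group, generated by the reflections in the walls of $\ba$. Let $W_\xi$ be the stabilizer of $\xi\in\ba$, and let $\fW$ be the set of $w$ that are shortest in $\Wf w$. Thus $w\in\fW$ if and only if the alcove $w\ba$ is dominant.

Let $LG\supset L^+G$ be the loop and arc groups in the variable $z$, and $\Gr=LG/L^+G$. Let $\Iu\subset L^+G$ be the preimage of $U^+$, and put $U_{\alpha,m}=u_\alpha(\Ga z^m)$.

Each $\xi\in\ba$ defines a parahoric subgroup $P_\xi$. Its $\F$-points are generated by $T(\F[[z]])$ and the groups $u_\alpha(z^m\F[[z]])$ with $m\ge\langle\alpha,\xi\rangle$. Let $\Fl_\xi$ be the neutral component of the ind-projective ind-scheme $LG/P_\xi$. We fix $\xi_0$ in the interior of $\ba$ and write $\Fl=\Fl_{\xi_0}$; here $P_{\xi_0}$ is the Iwahori subgroup attached to $B$. The projection $\pi_\xi:\Fl\to\Fl_\xi$ is smooth and proper, and its fibres are flag varieties.

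The $\Iu$-orbits on $\Fl_\xi$ are indexed by $W\xi$. If $\eta=w\xi$ with $w=t_\nu v$, the orbit $C_\eta$ has base point $z^\nu\dot vP_\xi$, where $\dot v\in N_G(T)$ lifts $v\in\Wf$. On $\Fl$ we abbreviate the index $w\xi_0$ to $w$. The orbits on $\Gr$ are the $X_\lambda=\Iu\cdot[z^\lambda]$ for $\lambda\in\bX$.

Put $\delta_\alpha=0$ for $\alpha\in\fR^+$ and $\delta_\alpha=1$ otherwise, and set
\[
\Phi(\eta)=\{(\alpha,m)\in\fR\times\Z : \delta_\alpha\le m<\langle\alpha,\eta\rangle\}.
\]
Acting on base points gives isomorphisms
\begin{equation}\label{eq:cells}
\prod_{(\alpha,m)\in\Phi(\eta)}U_{\alpha,m}\simto C_\eta,\qquad
\prod_{(\alpha,m)\in\Phi(\lambda)}U_{\alpha,m}\simto X_\lambda,
\end{equation}
for any order of the factors. The other subgroups $U_{\alpha,m}\subset\Iu$ fix the base point. In suitable such coordinates, $\pi_\xi:C_w\to C_{w\xi}$ is a linear projection. For $w\in\fW$, the dimension of $C_w$ is $\#\fR^+$ plus the length of $w$.

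Loop rotation fixes the base points and acts on $U_{\alpha,m}$ with weight $m$. So every orbit is a representation of $\Gm$.

\subsection{Fixed points}

\begin{lem}\label{lem:fixed}
Let $n\in\{1,\ell\}$. The maps $g(z)\mapsto g(z^n)\cdot[z^\mu]$ define a universal homeomorphism
\[
\bigsqcup_{\mu\in\bX\cap n\ba}\Fl_{\mu/n}\to\Gr^{\roots_n}.
\]
It takes rotation by $t^n$ to rotation by $t$. For every $\lambda\in\bX$ it maps $C_{\lambda/n}$ isomorphically onto $X_\lambda^{\roots_n}$.
\end{lem}

\begin{proof}
The substitution $z\mapsto z^n$ sends the generators of $P_{\mu/n}$ into the stabilizer $z^\mu L^+Gz^{-\mu}$ of $[z^\mu]$. As $P_{\mu/n}$ is pro-smooth, the morphism is well defined. The claim about rotation is clear.

Since $\ba$ is a fundamental domain, the orbits of the source are the $C_{\lambda/n}$ with $\lambda\in\bX$, each occurring once. The base point of $C_{\lambda/n}$ goes to $[z^\lambda]$, and $U_{\alpha,m}$ goes isomorphically to $U_{\alpha,nm}$. Moreover $(\alpha,m)\in\Phi(\lambda/n)$ if and only if $(\alpha,nm)\in\Phi(\lambda)$. By~\eqref{eq:cells}, $C_{\lambda/n}$ is identified with the sum of the weight spaces of $X_\lambda$ of weight divisible by $n$. This subspace is $X_\lambda^{\roots_n}$.

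Finally, the preimage of $\overline{X_\lambda}$ is a closed finite union of orbits, hence projective. So our morphism is proper, and it is an isomorphism over each stratum. It is therefore finite, surjective and radicial.
\end{proof}

Universal homeomorphisms do not change \'etale sheaves~\cite[Exp.~VIII, 1.1]{SGA4}. From now on we make the identifications
\[
\Gr=\bigsqcup_{\mu\in\bX\cap\ba}\Fl_\mu,\qquad
Y:=\Gr^\varpi=\bigsqcup_{\mu\in\bX\cap\ell\ba}\Fl_{\mu/\ell}^{(\ell)}.
\]
Under them $X_\lambda=C_\lambda$, and $Y_\lambda:=X_\lambda^\varpi=C_{\lambda/\ell}$.

\section{Iwahori--Whittaker sheaves}

\subsection{Definition}

All complexes on $\Fl_\xi$ are supported on finitely many orbits. Fix an Artin--Schreier local system $\scL_{\mathrm{AS}}$ on $\Ga$. Fix also a character of $U^+$ for which the pullback of $\scL_{\mathrm{AS}}$ is nontrivial on each simple root subgroup, and let $\chi$ be the resulting character of $\Iu$.

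A complex is \emph{Iwahori--Whittaker} if it is $(\Iu,\chi^*\scL_{\mathrm{AS}})$-equivariant. These complexes form a full triangulated subcategory, stable under direct and inverse images along $\Iu$-equivariant maps~\cite[Appendix~A]{AR}. We write $D_{\IW,\Gm}$ for the full subcategory of $D_\Gm$ whose objects have an Iwahori--Whittaker underlying complex.

Suppose that $\eta$ is strictly dominant. Then the stabilizer of the base point of $C_\eta$ maps trivially to $U^+$, so $\chi$ descends to a $\Gm$-invariant function on $C_\eta$. Let $\scL_\eta$ be the pullback of $\scL_{\mathrm{AS}}$ along this function. It generates the Iwahori--Whittaker category of the orbit. For any other $\eta$, a simple root subgroup fixes the base point and this category is zero; we then put $\scL_\eta=0$.

We are now in the setting of~\S\ref{ss:even}. Note that the restriction of $\scL_\lambda$ to $Y_\lambda$ is $\scL_{\lambda/\ell}$, because $\chi$ depends only on the value of a loop at $z=0$.

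\subsection{Parity complexes}

We recall the Bott--Samelson construction (see~\cite[\S4]{JMW} and~\cite[Appendix~A]{ACR}) in order to see that it is equivariant.

\begin{lem}\label{lem:parity}
For each strictly dominant $\eta\in W\xi$ there is an even object $\scE_\eta$ of $D_{\IW,\Gm}(\Fl_\xi)$ that is supported on $\overline{C_\eta}$, restricts to $\scL_\eta$ on $C_\eta$, and has an indecomposable underlying complex.
\end{lem}

\begin{proof}
The functors $\pi_\xi^*$ preserve even complexes, because $\pi_\xi$ and the orbits are smooth. The functors $\pi_{\xi*}$ do so as well. Indeed, an even complex is an iterated extension of even shifts of objects $j_{w!}\scL_w$, and also of objects $j_{w*}\scL_w$. Since $\pi_\xi$ is proper and is a linear projection on each orbit, it sends these to even shifts of $j_{w\xi!}\scL_{w\xi}$ and $j_{w\xi*}\scL_{w\xi}$ respectively.

In $\overline{C_e}=G/B$, only the open orbit has a nonzero local system. So $j_{e!}\scL_e=j_{e*}\scL_e$ is even. Let $w$ be the shortest element with $w\xi=\eta$, and let $w=s_1\cdots s_r$ be a reduced expression. Then $w$ and all its initial subwords lie in $\fW$. Apply to $j_{e!}\scL_e$ the functors $\pi_s^*\pi_{s*}$ for $s=s_1,\dots,s_r$ in turn, where $\pi_s$ is the $\mathbb{P}^1$-fibration attached to $s$. The result is an equivariant even complex, supported on $\overline{C_w}$ and restricting to $\scL_w$.

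Now $C_w$ is the smallest orbit above $C_\eta$, and it maps isomorphically onto $C_\eta$. So the direct image of our complex under $\pi_\xi$ has all the required properties except perhaps the last. Let $\scE_\eta$ be its indecomposable equivariant summand that is nonzero on $C_\eta$. By Lemma~\ref{lem:group}(1), $\End(\scE_\eta)$ is a nonzero quotient of the local ring $\End_\Gm(\scE_\eta)$, hence is local.
\end{proof}

\subsection{Tilting sheaves}

Let $2\rho$ be the sum of the positive roots, and put $d_\lambda=\langle2\rho,\lambda\rangle$. For dominant $\lambda$ this is $\dim X_\lambda$. Its parity is constant on cosets of $\Z\fR^\vee$, hence on each component of $\Gr$ or of $Y$.

The category $\Perv_\IW(\Gr)$ of Iwahori--Whittaker perverse sheaves is a highest weight category, by the argument of~\cite[\S3]{BGS}; see~\cite[Corollary~3.6]{BGMRR}. Its standard and costandard objects are $\Delta_\lambda=j_{\lambda!}\scL_\lambda[d_\lambda]$ and $\nabla_\lambda=j_{\lambda*}\scL_\lambda[d_\lambda]$, for $\lambda$ strictly dominant. We write $\Tilt_\IW(\Gr)$ for the category of tilting objects, and $\scT_\lambda$ for the indecomposable ones.

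Both $j_\nu^*\scT_\lambda$ and $j_\nu^!\scT_\lambda$ are sums of copies of $\scL_\nu[d_\nu]$, and the first has rank $(\scT_\lambda:\Delta_\nu)$. So $\scT_\lambda[-d_\lambda]$ is even. The uniqueness statement in~\S\ref{ss:even} gives
\[
\scT_\lambda\cong\scE_\lambda[d_\lambda],
\]
as observed in~\cite{BGMRR}. In particular the tilting sheaves are exactly the perverse parity complexes, and they are $\Gm$-equivariant.

By Lemma~\ref{lem:devissage}, the $\bk[x]$-module $\Hom^\bullet_\Gm(\scT_\lambda,\scT_\nu)$ has a basis in degree $0$. With Lemma~\ref{lem:group}(1), this gives
\begin{equation}\label{eq:homT}
\Hom(\scT_\lambda,\scT_\nu)\xleftarrow{\sim}\Hom_\Gm(\scT_\lambda,\scT_\nu)\simto\oHom(\scT_\lambda,\scT_\nu).
\end{equation}
We may therefore regard $\Tilt_\IW(\Gr)$ as a full subcategory of both $D_\Gm(\Gr)$ and $\oD(\Gr)$.

\section{Comparison of tilting sheaves and parity complexes}

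\subsection{Stably tilting complexes}

Call $\scF\in D_\Gm(\Gr)$ \emph{stably tilting} if, for every $\lambda\in\bX$, both $j_\lambda^*\scF$ and $j_\lambda^!\scF$ are isomorphic in $\oD(X_\lambda)$ to sums of copies of $\scL_\lambda[d_\lambda]$. We do not require $\scF$ to be Iwahori--Whittaker. For strictly dominant $\lambda$, let $r_\lambda(\scF)$ be the number of copies in $j_\lambda^*\scF$. It is well defined because $\oHom(\scL_\lambda,\scL_\lambda)=\bk$.

We make the same definitions on $Y$, using the strata $Y_\lambda$ and the objects $\scL_\lambda|_{Y_\lambda}[d_\lambda]$.

\begin{lem}\label{lem:push}
If $\scF\in D_\Gm(Y)$ is stably tilting, then so is $i_*\scF$, with the same numbers $r_\lambda$.
\end{lem}

\begin{proof}
By base change, $i_*$ commutes with restriction and corestriction to $X_\lambda$. By Lemma~\ref{lem:euler}, the direct image of $\scL_\lambda|_{Y_\lambda}$ is isomorphic to $\scL_\lambda$ in $\oD(X_\lambda)$.
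\end{proof}

\begin{prop}\label{prop:split}
Every stably tilting complex $\scF$ on $\Gr$ is isomorphic in $\oD(\Gr)$ to a tilting perverse sheaf.
\end{prop}

\begin{proof}
We use induction on $\sum_\lambda r_\lambda(\scF)$. If the sum is zero, then $\scF\approx0$. Otherwise choose $\lambda$ with $r_\lambda(\scF)\neq0$ that is maximal for the closure order. Let $O$ be the open union of the orbits whose closure contains $X_\lambda$.

The orbit $X_\lambda$ is closed in $O$, and both $\scF$ and $\scT_\lambda$ are torsion on $O\smallsetminus X_\lambda$. So $\scF|_O$ is isomorphic in $\oD(O)$ to a sum of $r_\lambda(\scF)$ copies of $\scT_\lambda|_O$. Lemma~\ref{lem:devissage}, applied to $\oHom$, extends the inclusion and the projection of one copy to morphisms
\[
\scT_\lambda\xrightarrow{a}\scF\xrightarrow{b}\scT_\lambda\qquad\text{in }\oD(\Gr).
\]
By~\eqref{eq:homT}, $ba$ lies in the finite-dimensional local algebra $\End(\scT_\lambda)$. It is the identity on $X_\lambda$, so it is invertible.

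Hence $\scF\approx\scT_\lambda\oplus\scF'$, where $\scF'$ is the cone of $a$. Since $\oHom(\scL_\nu,\scL_\nu)=\bk$ whenever $\scL_\nu\neq0$, a direct summand of a sum of copies of $\scL_\nu$ is again such a sum. So $\scF'$ is stably tilting, and induction applies to it.
\end{proof}

\subsection{The comparison theorem}

For strictly dominant $\lambda\in\bX$, set
\[
\scP_\lambda=\scE_{\lambda/\ell}^{(\ell)}[d_\lambda]\in D_{\IW,\Gm}(Y).
\]
This complex is stably tilting, because $\scE_{\lambda/\ell}$ is even and $d_\nu$ has constant parity on its support. Lemma~\ref{lem:group}(2) gives
\begin{equation}\label{eq:homP}
\oHom(\scP_\lambda,\scP_\nu)\cong\Hom^\bullet(\scE_{\lambda/\ell},\scE_{\nu/\ell}).
\end{equation}
Both sides vanish if the two complexes live on different components of $Y$.

\begin{thm}\label{thm:compare}
For every strictly dominant $\lambda\in\bX$, we have $\scT_\lambda\approx i_*\scP_\lambda$.
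\end{thm}

\begin{proof}
By Lemma~\ref{lem:push} and Proposition~\ref{prop:split}, $i_*\scP_\lambda$ is isomorphic in $\oD(\Gr)$ to a sum of objects $\scT_\nu$. Since $i_*$ is fully faithful, \eqref{eq:homP} identifies its endomorphism algebra with $\End^\bullet(\scE_{\lambda/\ell})$. A finite-dimensional $\Z$-graded algebra whose degree $0$ part is local is itself local~\cite[Theorem~3.1]{GG}. So the sum has a single term $\scT_\nu$.

From $r_\lambda(\scP_\lambda)=1$ we get $X_\lambda\subset\overline{X_\nu}$. From $r_\nu(\scT_\nu)=1$ we get $Y_\nu\subset\overline{Y_\lambda}$, and so $X_\nu\subset\overline{X_\lambda}$. Hence $\nu=\lambda$.
\end{proof}

\begin{cor}\label{cor:mult}
Let $\lambda,\nu\in\bX$ be strictly dominant.
\begin{enumerate}
\item The multiplicity $(\scT_\lambda:\Delta_\nu)$ vanishes unless $\nu/\ell\in W(\lambda/\ell)$. In that case it is the total dimension of the stalk of $\scE_{\lambda/\ell}$ at a point of $C_{\nu/\ell}$.
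\item There are isomorphisms $\Hom(\scT_\lambda,\scT_\nu)\cong\Hom^\bullet(\scE_{\lambda/\ell},\scE_{\nu/\ell})$, compatible with composition.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use $r_\nu(\scT_\lambda)=r_\nu(i_*\scP_\lambda)=r_\nu(\scP_\lambda)$. For (2), combine the theorem with~\eqref{eq:homT} and~\eqref{eq:homP}.
\end{proof}

\section{Translation into the Smith category}\label{sec:smith}

\subsection{Perfect complexes are torsion}\label{ss:smith}

Let $Y'\subset Y$ be a locally closed union of strata. The group $\varpi$ acts trivially on $Y'$, so the geometric stalks of an object of $D_{\IW,\Gm}(Y')$ are complexes of $\bk[\varpi]$-modules. The object is called \emph{perfect} if all these complexes are perfect. The Smith category $\Sm(Y')$ is the Verdier quotient of $D_{\IW,\Gm}(Y')$ by the perfect objects.

The full subcategory $\Sm^\natural(Y)\subset\Sm(Y)$ consists of the objects whose restriction and corestriction to each $Y_\lambda$ are isomorphic in $\Sm(Y_\lambda)$ to sums of copies of $\scL_\lambda|_{Y_\lambda}[d_\lambda]$. These are the categories of~\cite[\S6.1 and \S7.3]{RW}.

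\begin{lem}\label{lem:perfect}
An object of $D_{\IW,\Gm}(Y')$ is perfect if and only if it is torsion.
\end{lem}

\begin{proof}
Both conditions can be tested on the restrictions to strata. On a stratum with nonzero local system, pulling back from a point and tensoring with that local system is a $\bk[x]$-linear equivalence $D_\Gm(\pt)\simto D_{\IW,\Gm}(Y_\lambda)$. It preserves stalks, so it suffices to treat an object $M$ of $D_\Gm(\pt)$.

The algebra $\bk[\varpi]$ is local and self-injective. A minimal injective resolution therefore shows that $M$ is perfect if and only if $\sH^\bullet(\varpi,M)$ is finite-dimensional.

The map $B\varpi\to B\Gm$ is the $\Gm$-torsor attached to the character of weight $\ell$, whose Euler class is $\ell x=0$. Its Gysin sequence thus breaks into short exact sequences
\[
0\to\sH^n_\Gm(M)\to\sH^n(\varpi,M)\to\sH^{n-1}_\Gm(M)\to0.
\]
So $M$ is perfect if and only if the finitely generated graded $\bk[x]$-module $\sH^\bullet_\Gm(M)$ is finite-dimensional. This holds exactly when $\oHom(\ubk,M[n])=0$ for all $n$. Since $\ubk$ generates $D_\Gm(\pt)$, this means that $M\approx0$.
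\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:perfect} and~\S\ref{ss:Dbar}, $\Sm(Y')$ is the full subcategory of Iwahori--Whittaker objects in $\oD(Y')$. In particular, $\Sm^\natural(Y)$ consists of the stably tilting Iwahori--Whittaker objects of $\oD(Y)$.

The functor $i_*:\oD(Y)\to\oD(\Gr)$ is fully faithful. By Lemma~\ref{lem:push} and Proposition~\ref{prop:split}, it sends every object of $\Sm^\natural(Y)$ to an object isomorphic to a tilting sheaf. By Theorem~\ref{thm:compare}, every tilting sheaf arises in this way. In view of~\eqref{eq:homT}, $i_*$ induces an equivalence
\[
\Sm^\natural(Y)\simto\Tilt_\IW(\Gr).
\]
Since $i^*i_*\cong\mathrm{id}$, Smith restriction is a quasi-inverse, and it sends $\scT_\lambda$ to $\scP_\lambda$. The last assertion is Corollary~\ref{cor:mult}(2).\qed

\medskip

It follows that Smith restriction can equally be defined with $i^!$. The natural map $i^!\to i^*$ is invertible on each $i_*\scP_\lambda$, so it becomes invertible in $\Sm(Y)$ on each $\scT_\lambda$. These objects generate $D_{\IW,\Gm}(\Gr)$. This fact is the starting point of~\cite{RW}; here it is a by-product.

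\section{Applications to representations of reductive groups}

\subsection{The Satake equivalence}

Let $\bG$ be the split reductive group dual to $G$ over a field of characteristic $\ell$. Its weight lattice is $\bX$, and we write $\rho^\vee$ for the half sum of its positive roots. For dominant $\lambda$, let $\sL(\lambda)$, $\sM(\lambda)$, $\sN(\lambda)$ and $\sT(\lambda)$ be the simple, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$. The dot action of $W$ is
\[
w\bullet\lambda=\ell\cdot w\Bigl(\frac{\lambda+\rho^\vee}{\ell}\Bigr)-\rho^\vee .
\]
Two weights are \emph{linked} if they lie in the same orbit for this action.

As in~\cite{RW}, we pass from sheaves to representations by the following result.

\begin{thm}[{\cite[\S\S13--14]{MV} and~\cite[Theorem~3.9]{BGMRR}}]\label{thm:satake}
Suppose that $G$ is semisimple of adjoint type and that $\bG$ is taken over $\bk$. Then there is an equivalence $\Rep(\bG)\simto\Perv_\IW(\Gr)$ sending $\sM(\lambda)$ to $\Delta_{\lambda+\rho^\vee}$ and $\sN(\lambda)$ to $\nabla_{\lambda+\rho^\vee}$.
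\end{thm}

Since $\sM(\nu)$ and $\sN(\nu)$ have the same character, we obtain
\begin{equation}\label{eq:mult}
(\sT(\lambda):\sN(\nu))=(\sT(\lambda):\sM(\nu))=(\scT_{\lambda+\rho^\vee}:\Delta_{\nu+\rho^\vee}).
\end{equation}

This determines the multiplicities for every $\bG$. They are unchanged by field extension, because the residue field of $\End(\sT(\lambda))$ is the base field. They are also unchanged by restriction to the simply connected cover of the derived subgroup~\cite[II.E.7]{Ja}. Indeed, the weights of $\sT(\lambda)$ lie in one coset of the root lattice, on which restriction is injective and commutes with the dot action. Below, $\bG$ is therefore arbitrary.

\subsection{Linkage}

\begin{thm}\label{thm:linkage}
If $\Ext^n(\sL(\lambda),\sL(\nu))\neq0$ for some $n$, then $\lambda$ and $\nu$ are linked.
\end{thm}

\begin{proof}
By~\eqref{eq:mult} and Corollary~\ref{cor:mult}(1), the quotient $\sT(\lambda)/\sM(\lambda)$ is filtered by modules $\sM(\mu)$ with $\mu<\lambda$ linked to $\lambda$. This quotient surjects onto $\sN(\lambda)/\sL(\lambda)$. By induction on $\lambda$, the highest weights of all composition factors of $\sN(\lambda)$ and $\sM(\lambda)$ are linked to $\lambda$.

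If two simple modules have a nonsplit extension, one of them is a composition factor of the Weyl module of the other~\cite[II.2.12 and II.2.14]{Ja}. So $\Ext^1$ vanishes between simple modules with unlinked highest weights. Hence $\Rep(\bG)$ is a direct sum of subcategories indexed by linkage classes, which gives the claim for all $n$.
\end{proof}

\subsection{Tilting characters}

For $y,w\in\fW$, the antispherical $\ell$-Kazhdan--Lusztig polynomial $\pn_{y,w}$ records the graded dimension of the stalk of $\scE_w$ along $C_y\subset\Fl$. This is the definition used in~\cite[\S8.3]{RW}. It agrees with the diagrammatic one by~\cite[Part~III]{RW1}. In particular, $\pn_{y,w}(1)$ is the total dimension of that stalk.

Singular blocks need one more standard fact; compare~\cite[Appendix~A]{ACR}.

\begin{lem}\label{lem:pullback}
Let $\eta\in W\xi$ be strictly dominant, and let $w$ be the longest element with $w\xi=\eta$. Then $\pi_\xi^*\scE_\eta\cong\scE_w$ in $D(\Fl)$.
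\end{lem}

\begin{proof}
The preimage of $\overline{C_\eta}$ is $\overline{C_w}$. Let $\pi:\overline{C_w}\to\overline{C_\eta}$ be the projection. The complex $\pi^*\scE_\eta$ is even and restricts to $\scL_w$, so by~\S\ref{ss:even} it suffices to show that it is indecomposable.

A closed orbit in $\overline{C_\eta}$ is a point. The fibre above it is a closed union of cells, so $\sH^\bullet(\overline{C_w})$ surjects onto its cohomology. Lift a homogeneous basis to classes $c_1=1,c_2,\dots,c_r$. As $\pi$ is smooth and proper with connected base, these classes give an isomorphism $\bigoplus_a\ubk[-\deg c_a]\simto\pi_*\ubk$.

By adjunction and the projection formula, every endomorphism of $\pi^*\scE_\eta$ has the form $\sum_a c_a\,\pi^*f_a$ with $f_a\in\End^\bullet(\scE_\eta)$. The classes $c_2,\dots,c_r$ have positive even degree, so they generate a nilpotent ideal of $\End^\bullet(\pi^*\scE_\eta)$. Modulo this ideal, $\End(\pi^*\scE_\eta)$ is a quotient of the local ring $\End(\scE_\eta)$. Hence it is local.
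\end{proof}

Every linkage class contains a unique weight $\lambda$ such that $\xi=(\lambda+\rho^\vee)/\ell$ lies in $\ba$. Let $W^{(\lambda)}$ be the set of $w\in\fW$ that are longest in $wW_\xi$.

\begin{thm}\label{thm:tilting}
The map $w\mapsto w\bullet\lambda$ is a bijection from $W^{(\lambda)}$ onto the dominant weights linked to $\lambda$. For $w\in W^{(\lambda)}$ we have, in the Grothendieck group of $\Rep(\bG)$,
\[
[\sT(w\bullet\lambda)]=\sum_{y\in W^{(\lambda)}}\pn_{y,w}(1)\,[\sN(y\bullet\lambda)].
\]
\end{thm}

\begin{proof}
The weight $w\bullet\lambda$ is dominant if and only if $w\xi$ is strictly dominant. In that case all alcoves containing $w\xi$ are dominant, so $wW_\xi\subset\fW$. Conversely, let $w\in W^{(\lambda)}$. Then $w\xi$ is dominant. If a simple reflection $s\in\Wf$ fixed it, then $sw$ would be a longer element of $wW_\xi$. So $w\xi$ is strictly dominant, and the bijection follows.

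By~\eqref{eq:mult} and Corollary~\ref{cor:mult}(1), only the modules $\sN(y\bullet\lambda)$ occur in $\sT(w\bullet\lambda)$. The multiplicity of $\sN(y\bullet\lambda)$ is the total dimension of the stalk of $\scE_{w\xi}$ on $C_{y\xi}$. By Lemma~\ref{lem:pullback}, this is the total dimension of the stalk of $\scE_w$ on $C_y$, which is $\pn_{y,w}(1)$.
\end{proof}

\end{document}
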